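\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dT}{\breve T}

\begin{document}

\title[Colorings and structure groups]{Colorings of simplicial complexes and structure groups of bundles over Davis-Januszkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
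By a theorem of Notbohm, a simplicial complex $K$ is $r$-colorable if and only if the canonical bundle $\lambda$ over its Davis-Januszkiewicz space is stably a sum of $r$ plane bundles. For every real representation of every compact Lie group, we decide by an explicit coloring condition whether $\lambda$ is stably associated to a principal bundle through that representation. We also solve this problem for arbitrary spherical fibrations over classifying spaces of compact Lie groups and of $p$-compact groups.
\end{abstract}

\maketitle

\section{Introduction}

The Davis-Januszkiewicz space $DJ(K)$ of a simplicial complex $K$ has the Stanley-Reisner algebra $\Z[K]$ as its integral cohomology. Each generator $v_i$ of $\Z[K]$ is the Chern class of a line bundle $\lambda_i$. The sum $\lambda$ of these line bundles models the stable equivariant tangent bundle of quasitoric manifolds \cite[Section 6]{daja}.

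Extending an observation in \cite{daja}, Notbohm \cite{no2} proved that $K$ has an $r$-coloring if and only if $\lambda$ is stably a sum of $r$ complex line bundles, and if and only if its realification $\lambda_\R$ is stably a sum of $r$ plane bundles. An unstable refinement is given in \cite{no3}. Dobrinskaya, M{\o}ller and Notbohm \cite{dmn} showed that $\lambda$ is stably a sum of $r$ complex bundles of rank $s$ exactly when the vertices can be given $r$ colors with no color appearing more than $s$ times on a face.

These theorems decide when the stable structure group of $\lambda$ reduces to $T^r$ or to $U(s)^r$, acting in the standard way. We solve the same problem for all compact Lie groups and all representations, faithful or not. We then drop linearity altogether and allow any spherical fibration in place of the representation.

Some notation is needed. Let $K$ be a simplicial complex with vertex set $[m]=\{1,\dots,m\}$, and let $\s=(s_1,\dots,s_r)$ be a possibly empty sequence of non-negative integers. An {\it $\s$-coloring} of $K$ is a map $g\colon[m]\to[r]$ such that, for each $j$, every face has at most $s_j$ vertices of color $j$. Ordinary $r$-colorings are the case $\s=(1,\dots,1)$. The bundle $\lambda$ is the Borel construction of a $T^m$-equivariant bundle $\lambda'$ over the moment angle complex $Z_K$ (see Section \ref{models}).

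A spherical fibration of {\it rank} $d$ has fiber $S^{d-1}$, and a {\it $p$-adic} one has the $p$-completion of $S^{d-1}$ as fiber. Over a simply connected base these have stable classes, given by maps into the classifying space $BSF$ of stable oriented spherical fibrations or into its $p$-completion $BSF_p$. We write $\eta\sim\eta'$, respectively $\eta\sim_p\eta'$, if these maps are homotopic. In such formulas a vector bundle stands for its sphere bundle.

Let $G$ be a compact Lie group. We denote by $T$ a maximal torus, by $L=\Hom(S^1,T)$ its lattice, and by $W$ the Weyl group {\it of the identity component}. A representation $\rho\colon G\to O(N)$ defines a vector bundle over $BG$, also called $\rho$. The restriction of $\rho$ to $T$ is the sum of a trivial representation and of planes with non-zero weights $\chi_1,\dots,\chi_k\in\Hom(L,\Z)$. The weights are listed with multiplicity and are defined up to sign. We call $\chi_i$ {\it free} if there is an element $\gamma\in L$, said to be {\it dual} to $\chi_i$, with
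$$
\chi_i(\gamma)=1\quad\text{and}\quad \chi_j(\gamma)=0\ \text{ for all } j\ne i .
$$
The group $W$ permutes the free weights. The sequence $\s(\rho)$ of the sizes of the orbits is the {\it type} of $\rho$.

\begin{thm}\label{thm1}
Let $\rho\colon G\to O(N)$ be a representation of a compact Lie group. For a finite simplicial complex $K$ on $[m]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ has an $\s(\rho)$-coloring.
\item[(ii)] There is a $T^m$-equivariant principal $G$-bundle $P$ over $Z_K$ such that $P\times_\rho\R^N$ and $\lambda'_\R$ become equivariantly isomorphic when the trivial bundle $\R^{|N-2m|}$ is added to the one of smaller rank.
\item[(iii)] For some $f\colon DJ(K)\to BG$, the bundles $f^*\rho$ and $\lambda_\R$ are stably isomorphic.
\item[(iv)] For some $f\colon DJ(K)\to BG$, we have $f^*\rho\sim\lambda$.
\item[(v)] For some $f\colon DJ(K)\to BG$, the bundles $f^*\rho$ and $\lambda_\R$ have the same first Pontrjagin class.
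\end{enumerate}
\end{thm}

The standard representations of $T^r$ and $U(s)^r$ have types $(1,\dots,1)$ and $(s,\dots,s)$, which gives back the splitting theorems of \cite{no2} and \cite{dmn}. For $d\geq 2$, the groups $O(d)$ and $Spin^c(d)$ act on $\R^d$ with type $(\lfloor d/2\rfloor)$. The main point of the proof is that $G$ always contains a subgroup $\prod_jU(s_j)$, with $\s=\s(\rho)$, on which $\rho$ is stably the standard representation.

Now let $X$ be a $p$-compact group \cite{dw2}, with $T$, $L=\pi_2(BT)$ and $W$ as above, and let $\sigma$ be a $p$-adic spherical fibration over $BX$. The restriction of $\sigma$ to $BT$ has weights in $\Hom(L,\Z_p)$, defined up to units (Proposition \ref{weights}). So we can define free weights and the type $\s(\sigma)$ as before.

\begin{thm}\label{thm2}
Let $X$ be a $p$-compact group and $\sigma$ a $p$-adic spherical fibration over $BX$. There is a map $f\colon DJ(K)\to BX$ with $f^*\sigma\sim_p\lambda$ if and only if $K$ has an $\s(\sigma)$-coloring.
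\end{thm}

One might expect that $\s$-colorings also answer the integral question for a spherical fibration $\sigma$ over $BG$. This is false (Example \ref{pentagon}), but a wider class of colorings gives the complete answer.

Call $\gamma\in L$ a {\it rotation} if the pull back of $\sigma$ along $B\gamma\colon BS^1\to BG$ has the stable class of the Hopf bundle. Call two rotations {\it orthogonal} if the pull back of $\sigma$ along the map $BT^2\to BG$ which they define has the stable class of the sum of the two Hopf bundles. Join orthogonal rotations by an edge, and identify rotations with the same neighbors. The result is a graph $\Gamma_\sigma$ with an action of $W$. A {\it $(\Gamma_\sigma,W)$-coloring} of $K$ assigns to each $i\in[m]$ a $W$-orbit $g(i)$ of vertices of $\Gamma_\sigma$, such that for every face $\alpha$ the orbits $g(i)$, $i\in\alpha$, have pairwise adjacent representatives.

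\begin{thm}\label{thm3}
{\rm (i)} Let $G$ be a compact Lie group and $\sigma$ a spherical fibration over $BG$. Then $\Gamma_\sigma$ is finite, and there is a map $f\colon DJ(K)\to BG$ with $f^*\sigma\sim\lambda$ if and only if $K$ has a $(\Gamma_\sigma,W)$-coloring.

{\rm (ii)} For every simple graph $H$ on $[r]$ there is a spherical fibration $\sigma$ over $BT^r$ for which this condition says precisely that the $1$-skeleton of $K$ admits a graph homomorphism to $H$.
\end{thm}

For splittings we obtain a classification as well. We put $\lambda_I=\bigoplus_{i\in I}\lambda_i$.

\begin{cor}\label{splittings}
Let $d_1,\dots,d_r\geq0$ and $s_j=\lfloor d_j/2\rfloor$. Then $K$ has an $\s$-coloring if and only if $\lambda_\R$ is stably a sum of real vector bundles of ranks $d_1,\dots,d_r$, and if and only if the stable class of $\lambda$ is a sum of classes of spherical fibrations of these ranks. For each prime $p$, the rule $g\mapsto(\lambda_{g^{-1}(j)})_j$ is a bijection from the $\s$-colorings to the ordered decompositions of the $p$-adic class of $\lambda$ into classes of $p$-adic spherical fibrations of ranks $d_1,\dots,d_r$.
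\end{cor}

A quasitoric manifold $M^{2n}$, with its standard smooth structure, is the quotient of $Z_K$ by a freely acting subtorus of $T^m$. Here $K$ is dual to the boundary of the orbit polytope. Hence $T^m$-equivariant bundles over $Z_K$ correspond to $T^n$-equivariant bundles over $M$. Under this correspondence $\lambda'_\R$ becomes $\tau_M\oplus\R^{2(m-n)}$ \cite{daja,bpr}. Theorem \ref{thm1} therefore has the following consequence.

\begin{cor}
The tangent bundle $\tau_M$ is stably equivariantly isomorphic to $P\times_\rho\R^N$ for some $T^n$-equivariant principal $G$-bundle $P$ if and only if $K$ has an $\s(\rho)$-coloring.
\end{cor}

Sections \ref{models} and \ref{geometry} contain the models for $DJ(K)$ and the bundles built from a coloring. Section \ref{sweights} introduces weights of spherical fibrations, and Section \ref{sunitary} constructs the unitary subgroups. The theorems are proved in the last two sections.

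Throughout, $K$ is finite, $m\ge1$, and each $\{i\}$ is a face. Since $DJ(K)$ is simply connected, every map from it to $BG$ or $BX$ lifts to the classifying space of the identity component. We therefore assume from now on that $G$ and $X$ are connected.

\section{Models for $DJ(K)$}\label{models}

As in \cite{no2}, we use two models. The first is the Borel construction $(Z_K)_{hT^m}$ of
$$
Z_K=\bigcup_{\alpha\in K}(D^2)^\alpha\times(S^1)^{[m]\setminus\alpha}\subset\C^m .
$$
Let $\lambda_i'$ be the bundle $\C\times Z_K\to Z_K$, where $T^m$ acts on $\C$ through its $i$-th coordinate. Put $\lambda_I'=\bigoplus_{i\in I}\lambda'_i$ and $\lambda'=\lambda'_{[m]}$. Then $\lambda_I=(\lambda'_I)_{hT^m}$.

The second model is $c(K)=\bigcup_{\alpha\in K}BT^\alpha\subset BT^m$ \cite[Theorem 6.29]{bupa}. The subspace $BT^\alpha$ corresponds to the Borel construction of an orbit in $Z_K$ with isotropy group $T^\alpha$. Stable classes are detected on these subspaces. This is a form of the stable splitting in \cite{bbcg}.

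\begin{lem}\label{local}
Two maps from $DJ(K)$ to a connected infinite loop space, such as $BSF$ or $BSF_p$, are homotopic if they are homotopic on $BT^\alpha$ for all $\alpha\in K$.
\end{lem}

\begin{proof}
Their difference is a class $x$ in a reduced cohomology theory. Let $K'$ be obtained from $K$ by removing a maximal face $\alpha\neq\emptyset$. By induction on the number of faces, $x$ vanishes on $c(K')$. So it comes from a class $y$ on $c(K)/c(K')=\bigwedge_{i\in\alpha}BT^{\{i\}}$. The projection of $BT^\alpha$ onto this smash product has a section after suspension. Since $x$ vanishes on $BT^\alpha$, we get $y=0$.
\end{proof}

A tuple $(\gamma_i)_{i\in\alpha}$ of elements of $L$ defines a map $BT^\alpha\to BT$, and hence a map to $BG$ or $BX$. We say that this map is {\it given by} the tuple.

\begin{thm}\label{facts}
{\rm (i)} \cite{no1} Up to homotopy, every map $BT^\alpha\to BG$ is given by a tuple, and the tuple is unique up to the diagonal action of $W$.

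{\rm (ii)} \cite[Sections 8 and 9]{dw2} Up to homotopy, every map $BT^\alpha\to BX$ is given by a tuple. The group $W$ acts faithfully on $L$ as a finite reflection group, and $H^*(BX;\Z_p)\otimes\Q$ is its ring of polynomial invariants.
\end{thm}

Invariants separate orbits. So in case (ii), too, the $W$-orbit of $\gamma_i$ is determined by the restriction of the map to $BT^{\{i\}}$.

\section{Geometric constructions}\label{geometry}

The next lemma comes from \cite[Section 3]{no3} and \cite[Section 4]{dmn}. We repeat the short argument.

\begin{lem}\label{xi}
Suppose that each face of $K$ meets $I\subset[m]$ in at most $s$ vertices, and let $n=\min(s,|I|)$. Then $\lambda_I'\cong\xi'\oplus\C^{|I|-n}$ equivariantly, for some equivariant complex bundle $\xi'$ of rank $n$.
\end{lem}

\begin{proof}
Take a matrix $A$ with $|I|-n$ rows and $|I|$ columns, all of whose maximal minors are non-zero. The formula
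$$
(x,z)\longmapsto\big(A(x_i\bar z_i)_{i\in I},\,z\big)
$$
defines an equivariant bundle map from $\lambda'_I$ to the trivial bundle $\C^{|I|-n}$. For $z\in Z_K$ at most $n$ of the $z_i$ with $i\in I$ vanish, so the map is onto in each fiber. Let $\xi'$ be its kernel, and split with an invariant hermitian metric.
\end{proof}

Let $e_1,\dots,e_s$ be the standard basis of the lattice of $U(s)$.

\begin{cor}\label{umap}
In the situation of Lemma \ref{xi}, let $n_i$, $i\in I$, be integers. There is a map $DJ(K)\to BU(s)$ which on each $BT^\alpha$ is given by a tuple with $\gamma_i=0$ for $i\notin I$ and $\gamma_i=n_ie_{j(i)}$ for $i\in\alpha\cap I$. Here $j\colon\alpha\cap I\to[s]$ is an injection depending on $\alpha$.
\end{cor}

\begin{proof}
If all $n_i$ equal $1$, take the Borel construction of $\xi'\oplus\C^{s-n}$. Its isotropy representation of $T^\alpha$ has the non-zero weights $v_i$, $i\in\alpha\cap I$, as required. In general, precompose with the self map of $c(K)$ induced by raising the $i$-th coordinate of $T^m$ to the power $n_i$ for each $i\in I$.
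\end{proof}

\section{Weights of spherical fibrations}\label{sweights}

In this section $T$ is a torus or a $p$-compact torus, and $L=\pi_2(BT)$. A class $\chi\in\Hom(L,\Z_p)=H^2(BT;\Z_p)$ classifies a $p$-adic spherical fibration $S(\chi)$ of rank $2$. Multiplying $\chi$ by a unit does not change its fiber homotopy type. We write $\oplus$ for the fiberwise completed join.

\begin{prop}\label{weights}
Let $\eta$ be a $p$-adic spherical fibration of rank $d$ over $BT$. Then $\eta\sim_p S(\chi_1)\oplus\dots\oplus S(\chi_k)$ with non-zero $\chi_i$ and $2k\le d$. Up to order and units, the $\chi_i$ depend only on the stable class of $\eta$.
\end{prop}

We call the $\chi_i$ the {\it $p$-weights} of $\eta$. This proposition is only a tool here, and we claim no originality for it. A classification of homotopy actions of finite groups on spheres was announced by Grodal and Smith (see \cite{gr}). Dimension functions of spherical fibrations are studied by Okay and Yal\c{c}{\i}n \cite{oy}. We give a proof of the form that we need, using also ideas of Dotzel and Hamrick \cite{dh} and of Atiyah and Tall \cite{at}.

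Cohomology now has coefficients in $\F_p$. A space is {\it $p$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, and these are finite $p$-groups. We use the following localization theorem.

\begin{thm}\label{localization}
Let $V$ be an elementary abelian $p$-group and $\{Y_n\}$ a tower of pointed $p$-finite $V$-spaces such that $\colim\tilde H^*(Y_n)$ is finite dimensional. Then
$$
\colim\tilde H^*_V(Y_n)\longrightarrow H^*(BV)\otimes\colim\tilde H^*(Y_n^{hV})
$$
becomes an isomorphism on inverting the non-zero Bocksteins of the classes in $H^1(BV)$.
\end{thm}

This combines two published results. Lannes' functor $T_V$ computes the cohomology of $\map(BV,Y)$ for $p$-finite $Y$, and it commutes with colimits \cite{ds,la,mo}. Applied to the spaces $(Y_n)_{hV}$, this identifies the target with the component at the identity of $T_V$ of the source. The source is finitely generated over $H^*(BV)$. For such modules that component is the largest unstable submodule of the localization \cite[Theorem 1.1]{dw1}.

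\begin{proof}[Proof of Proposition \ref{weights}]
Put $\dT=L\otimes\Z/p^\infty$. The map $B\dT\to BT$ is a mod $p$ equivalence. For existence we may assume $d\ge2$, since otherwise $\eta$ is trivial.

{\it Step 1: fixed spheres.}
Pull $\eta$ back to $E\dT$ and take the unreduced suspension of the total space. This is a pointed $\dT$-space $Y$ whose $p$-completion is that of $S^d$. Let $P_n$ be the $n$-th Postnikov section of the $n$-th stage of the Bousfield-Kan tower of $Y$. Put $Y_n=\map(E\dT,P_n)$ and $Y_\infty=\holim Y_n$. Then $Y\to Y_\infty$ is a $p$-completion and $\colim H^*(Y_n)=H^*(Y)$ \cite{bk}.

For a finite subgroup $H\subset\dT$ the space $Y_n^H$ is $p$-finite. For finite $H\subset H'$ we have $Y_n^{H'}\simeq(Y_n^H)^{h(H'/H)}$. We claim that
$$
h^*(H)=\colim\tilde H^*(Y_n^H)
$$
is one dimensional, and we let $d(H)$ be its degree. The claim holds for $H=0$, with $d(0)=d$. Suppose that it holds for $H$. By the Serre spectral sequence, the reduced equivariant cohomology of the tower $\{Y_n^H\}$ with respect to a finite $p$-group $Q$ is then free over $H^*(BQ)$ on a Thom class $U_H$. Comparing ranks in Theorem \ref{localization} gives the claim for $H'$ whenever $H'/H$ has order $p$. The claim follows by induction.

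{\it Step 2: relations among the $d(H)$.}
Let $B\subset H\subset H'\subset A$ be finite subgroups and $Q=A/B$. Then $U_H$ restricts to $e_Q(H,H')U_{H'}$, for a class $e_Q(H,H')\in H^{d(H)-d(H')}(BQ)$. These classes are natural in $Q$ and multiplicative along chains of subgroups.

If $V=H'/H$ is elementary abelian, Theorem \ref{localization} shows that $e_V(H,H')$ is invertible in the localization. Modulo nilpotent elements it is therefore a non-zero scalar times a product of linear forms. In particular $d(H)\ge d(H')$.

If $V$ has order $p$, it lies in a cyclic subgroup of order $p^2$ of the divisible group $\dT/H$. Thus $e_V(H,H')$ is restricted from $\Z/p^2$, and so it has even degree. Hence all differences $d(H)-d(H')$ are even.

Now let $V\cong(\Z/p)^2$. For $H\subsetneq C\subsetneq H'$ let $x_C$ be a non-zero linear form vanishing on $C/H$. We have $e_V(H,H')=e_V(H,C)e_V(C,H')$. The second factor is inflated from $H'/C$, so it is a scalar times a power of $x_C$. The first is prime to $x_C$, because its restriction to $C/H$ is not nilpotent. Counting degrees gives the Borel formula
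\begin{equation}\label{borel}
d(H)-d(H')=\sum_{H\subsetneq C\subsetneq H'}\big(d(C)-d(H')\big).
\end{equation}

{\it Step 3: a linear model.}
Fix a finite subgroup $A\subset\dT$. For each $C\subsetneq A$ with $A/C$ cyclic, choose a complex character $\chi_C$ of $A$ with kernel $C$, and let $C^+/C\subset A/C$ be the subgroup of order $p$. By Step 2 we can form the representation
$$
E=\R^{d(A)}\oplus\bigoplus_C\tfrac12\big(d(C)-d(C^+)\big)\,\chi_C .
$$
We have $\dim_\R E^H=d(H)$ for all $H\subset A$. If $A/H$ is cyclic, the sum telescopes. The other cases follow by downward induction, since both sides satisfy \eqref{borel}. In particular $\dim_\R E=d$.

The homotopy groups of the $Y_n^H$ are finite, so $\pi_iY_\infty^H=\lim\pi_iY_n^H$. The group $h^0(H)$ consists of the continuous pointed functions from $\pi_0Y_\infty^H$ to $\F_p$. If $i\geq1$ and $Y^H_\infty$ is $(i-1)$-connected, the towers of lower homotopy groups are pro-trivial. Then $h^i(H)$ consists of the continuous homomorphisms from the pro-$p$ group $\pi_iY_\infty^H$ to $\F_p$. It follows that $Y_\infty^H$ is $(d(H)-1)$-connected, and that some pointed map $S^{d(A)}\to Y_\infty^A$ is non-zero on $h^*(A)$.

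The representation sphere $S^E$ is built from $S^{d(A)}$ by attaching cells $A/H\times D^i$ with $i\le d(H)$. So this map extends to an $A$-map $\phi\colon S^E\to Y_\infty$. Let $\delta_H\in\F_p$ describe the effect of $\phi^H$ on $h^*(H)$. If $V=H'/H$ has order $p$, naturality of Thom classes gives
$$
\delta_H\cdot e(E^H/E^{H'})=\delta_{H'}\cdot e_V(H,H'),
$$
where $e$ is the Euler class. Since $\delta_A\ne0$, all $\delta_H$ are non-zero. Thus $\phi$ is a mod $p$ equivalence, and $\eta\sim_pE$ over $BA$.

{\it Step 4: passage to $T$.}
Let $A_n\subset\dT$ be the subgroup of elements killed by $p^n$. Consider the $\lfloor d/2\rfloor$-tuples of characters of $A_n$ whose sum has the same $p$-adic stable class as $\eta$ over $BA_n$. They form a finite set, which is non-empty by Step 3. So the inverse limit of these sets contains a tuple $(\chi_i)$, with $\chi_i\in\Hom(\dT,\Z/p^\infty)=\Hom(L,\Z_p)$.

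Since $BSF_p$ has finite homotopy groups, maps into it which are homotopic on all finite subcomplexes are homotopic. Hence $\eta\sim_p\bigoplus S(\chi_i)$ over $B\dT$, and therefore over $BT$. We discard the $\chi_i$ which are zero.

{\it Step 5: uniqueness.}
Suppose that $\bigoplus S(\chi_i)\sim_p\bigoplus S(\chi_i')$. We add zeros to make the two families equally long, and restrict them to complex representations $E$ and $E'$ of $A=A_n$. The $p$-adic $K$-theories of the two Thom spaces are isomorphic free modules of rank one over $K(BA;\Z_p)=R(A)\otimes\Z_p$. The isomorphism commutes with the Adams operation $\psi^l$ for $l=|A|+1$.

This operation is the identity on $R(A)$, so it acts on both modules as multiplication by the same element. For $E$ that element is $\prod_i(1+\chi_i+\dots+\chi_i^{l-1})$, whose character at $a\in A$ is $l^{\dim_\C E^a}$. Hence $\dim_\C E^a=\dim_\C E'^a$ for all $a$. Now
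$$
\dim_\C E^a=\sum_i|\langle\chi_i\rangle|^{-1}\sum_{\omega\in\langle\chi_i\rangle}\omega(a).
$$
By linear independence of characters, this function determines the cyclic groups $\langle\chi_i\rangle$ with their multiplicities, starting from the largest ones. So the two families agree modulo $p^n$ up to order and units. This holds for all $n$, and $\Z_p^\times$ is compact, so they agree up to order and units.
\end{proof}

\section{Unitary subgroups}\label{sunitary}

Let $\Lambda$ be $\Z$ or $\Z_p$, and let $L$ be a finitely generated free $\Lambda$-module. Let $W\subset GL(L)$ be a finite group generated by reflections, that is, by elements $t$ for which $1-t$ has rank one. Suppose that $W$ permutes, up to units, a finite family of non-zero linear forms on $L$, called weights. Let $\chi_1,\dots,\chi_n$ be the free ones. They are linearly independent.

\begin{lem}\label{transpositions}
After multiplying $\chi_1,\dots,\chi_n$ by suitable units, there are dual elements $\gamma_1,\dots,\gamma_n\in L$ with the following properties.

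{\rm (i)} If $\chi_i$ and $\chi_j$ are distinct and lie in the same orbit, then $W$ contains
$$
t_{ij}\colon x\longmapsto x-(\chi_i-\chi_j)(x)\,(\gamma_i-\gamma_j).
$$

{\rm (ii)} Let $J\subset[n]$ index a union of orbits, and let $\Sigma_J$ be generated by those $t_{ij}$ with $i,j\in J$. Then $\Sigma_J$ is the pointwise stabilizer in $W$ of the fixed lattice $L^{\Sigma_J}$.
\end{lem}

\begin{proof}
Suppose that a reflection $t$ satisfies $\chi_it=u\chi_j$, with $j\ne i$ and $u$ a unit. Rescale $\chi_j$ so that $u=1$. On linear forms, the image of $1-t$ is then rationally spanned by $\chi_i-\chi_j$. So $\chi_jt=\chi_j+c(\chi_i-\chi_j)$ for some $c$. This form is a multiple of a free weight other than $\chi_j$, which forces $c=1$. Thus $t$ interchanges $\chi_i$ and $\chi_j$.

Let $\gamma_i$ be dual to $\chi_i$. Since $t$ permutes all the weights up to units, $\gamma_j=t\gamma_i$ is dual to $\chi_j$. The reflection $t$ fixes the kernel of $\chi_i-\chi_j$ and sends $\gamma_i$ to $\gamma_j$. Hence $t=t_{ij}$.

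The pairs $\{i,j\}$ which are interchanged by a reflection form a connected graph on each orbit. Choose a rooted spanning tree and a dual element at its root. Then apply the above construction to each edge, moving away from the root. We have $L=\bigoplus_i\Lambda\gamma_i\oplus\bigcap_i\ker\chi_i$. The map $t_{ij}$ interchanges $\gamma_i$ and $\gamma_j$, and fixes the other $\gamma_k$ and the last summand. Transpositions along a tree generate the symmetric group, which proves (i).

The lattice $L^{\Sigma_J}$ is spanned by $L_J=\bigcap_{i\in J}\ker\chi_i$ and by the sums of the $\gamma_i$ over the orbits in $J$. Let $w\in W$ fix it pointwise. For $i\in J$ we have $\chi_iw=u\chi_j$ with $j$ in the orbit of $i$, and evaluation on the orbit sum gives $u=1$. After multiplying $w$ by an element of $\Sigma_J$ we may thus assume that $\chi_iw=\chi_i$ for all $i\in J$. Then $(w-1)L\subset L_J$, so $(w-1)^2=0$. As $w$ has finite order, $w=1$.
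\end{proof}

We write $U(\s)=\prod_jU(s_j)$.

\begin{prop}\label{unitary}
{\rm (i)} Let $\s=\s(\rho)$. There is a subgroup $U(\s)\subset G$ on which $\rho$ is the sum of the standard representation and a trivial one.

{\rm (ii)} Let $\s=\s(\sigma)$, with $\sigma$ as in Theorem \ref{thm2}. There is a map $BU(\s)\to BX$ such that the $p$-weights of the pull back of $\sigma$ are those of the standard representation.
\end{prop}

\begin{proof}
We use two facts which hold both for connected compact Lie groups and for connected $p$-compact groups. First, the centralizer of a subtorus $S\subset T$ is connected, has maximal torus $T$, and has the pointwise stabilizer of $S$ as its Weyl group \cite[Section 7]{dw3}. Second, an isomorphism of root data is induced by an isomorphism of groups compatible with the maximal tori \cite[Theorem 1.2]{ag}, \cite{agmv}. Here a root datum consists of $(W,L)$ together with, for each reflection $t$, a coroot submodule of $L$ which has rank one and contains $(1-t)L$.

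Apply Lemma \ref{transpositions} with $J=[n]$, and let $S$ be the subtorus with lattice $L^{\Sigma_J}$. Its centralizer $C$ has Weyl group $\Sigma_J\cong\prod_j\Sigma_{s_j}$. This group acts on $L=\bigoplus_i\Lambda\gamma_i\oplus L_J$ by permuting the $\gamma_i$, and its reflections are the $t_{ij}$. The submodule $(1-t_{ij})L=\Lambda(\gamma_i-\gamma_j)$ is a direct summand of $L$, so it is the coroot submodule.

Therefore $C$ is isomorphic to the product of $U(\s)$ and a torus, or to the $p$-completion of this product. The isomorphism takes the standard basis of the lattice of $U(\s)$ to $\gamma_1,\dots,\gamma_n$. On the span of the $\gamma_i$, the free weights restrict to the coordinates and all other weights vanish. This proves (ii). It also proves (i), because a real representation of a connected compact group is determined by its weights and its dimension.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

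Given a family of weights on $L$, we call a tuple $(\gamma_i)_{i\in\alpha}$ {\it standard} if the non-zero forms among the $\sum_i\chi(\gamma_i)v_i$, with $\chi$ running through the weights, are up to units the $v_i$, $i\in\alpha$, each occurring once. Equivalently, exactly one weight $c(\gamma_i)$ is non-zero on $\gamma_i$, its value there is a unit, and the $c(\gamma_i)$ are pairwise distinct. The weights $c(\gamma_i)$ are then free. As in \cite{no2}, we read off a coloring from the restrictions to the faces.

\begin{lem}\label{readoff}
Let $\s$ be the type of $\rho$ or $\sigma$. If a map $f$ from $DJ(K)$ to $BG$ or $BX$ is given on each $BT^\alpha$ by a standard tuple, then $K$ has an $\s$-coloring.
\end{lem}

\begin{proof}
Color the vertex $i$ by the $W$-orbit of $c(\gamma_i)$, computed from any face containing $i$. By Theorem \ref{facts} this does not depend on the face. The weights $c(\gamma_i)$ belonging to one face are distinct, so at most $s_j$ of them lie in the $j$-th orbit.
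\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $g$ be an $\s$-coloring, where $\s=\s(\rho)$. Lemma \ref{xi}, applied to the color classes, gives bundles $\xi'_j$ of ranks $n_j\le s_j$. The unitary frame bundles of the $\xi_j'\oplus\C^{s_j-n_j}$ form an equivariant principal $U(\s)$-bundle. Let $P$ be the $G$-bundle induced from it by Proposition \ref{unitary}(i). Both $P\times_\rho\R^N$ and $\lambda'_\R$ are the sum of $\bigoplus_j(\xi_j')_\R$ and a trivial bundle. Hence (i) implies (ii).

The Borel construction leads from (ii) to (iii), and (iii) implies (iv) and (v). It remains to deduce (i) from either of the last two conditions. Let $f$ be given on $BT^\alpha$ by $(\gamma_i)_{i\in\alpha}$. By Lemma \ref{readoff} it suffices to show that this tuple is standard.

If (iv) holds, then by Proposition \ref{weights} the tuple is standard over $\Z_p$ for every $p$. An integer which is a unit at every prime is $\pm1$, so the tuple is standard over $\Z$. If (v) holds, then
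$$
\sum_{j=1}^k\Big(\sum_{i\in\alpha}\chi_j(\gamma_i)v_i\Big)^2=\sum_{i\in\alpha}v_i^2 .
$$
So the vectors $(\chi_j(\gamma_i))_j\in\Z^k$, $i\in\alpha$, are orthonormal. Up to sign they are distinct standard basis vectors, and again the tuple is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $f^*\sigma\sim_p\lambda$, then $f$ is given on the faces by standard tuples, by Theorem \ref{facts} and Proposition \ref{weights}. Lemma \ref{readoff} provides the coloring.

Conversely, apply Corollary \ref{umap} with all $n_i=1$ to the color classes of an $\s(\sigma)$-coloring. This gives a map $DJ(K)\to BU(\s(\sigma))$. Let $f$ be its composition with the map of Proposition \ref{unitary}(ii). Over each $BT^\alpha$ the $p$-weights of $f^*\sigma$ are the $v_i$, $i\in\alpha$. By Lemma \ref{local} we get $f^*\sigma\sim_p\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{splittings}]
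For an $\s$-coloring $g$, Lemma \ref{xi} shows that $\lambda_{g^{-1}(j)}$ is stably a real bundle of rank $d_j$. This gives splittings of all three kinds.

Conversely, a splitting of any of these kinds yields $\lambda\sim_p\bigoplus_j\eta_j$, with $\eta_j$ a $p$-adic spherical fibration of rank $d_j$. By Proposition \ref{weights}, over $BT^\alpha$ the weights $v_i$, $i\in\alpha$, are distributed among the $\eta_j$, and $\eta_j$ receives at most $s_j$ of them. Restriction to $BT^{\{i\}}$ shows that the index $g(i)$ of the summand receiving $v_i$ does not depend on $\alpha$. Thus $g$ is an $\s$-coloring, determined by the stable classes of the $\eta_j$. By Lemma \ref{local} we have $\eta_j\sim_p\lambda_{g^{-1}(j)}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $\sigma$ be a spherical fibration over $BG$. For each prime $p$ its restriction to $BT$ has $p$-weights, and $W$ permutes them up to units. Since $BSF\simeq\prod_pBSF_p$, a tuple $(\gamma_i)_{i\in\alpha}$ pulls $\sigma$ back to the stable class of $\lambda|_{BT^\alpha}$ if and only if it is standard at every prime.

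In particular, each rotation $\gamma$ determines for every $p$ a free $p$-weight $c_p(\gamma)$, and $c_p$ is $W$-equivariant. Two rotations $\gamma,\gamma'$ are orthogonal if and only if $c_p(\gamma)\ne c_p(\gamma')$ for all $p$. Together with Lemma \ref{local} this proves the first part of the next lemma.

\begin{lem}\label{rotations}
{\rm (i)} A map $f\colon DJ(K)\to BG$ satisfies $f^*\sigma\sim\lambda$ if and only if on each face it is given by pairwise orthogonal rotations.

{\rm (ii)} The graph $\Gamma_\sigma$ is finite.
\end{lem}

\begin{proof}
Finite unions of linear subspaces of $L\otimes\Q$ are Zariski closed, and the intersection of two such unions is another one. So there is a smallest such union $U_1\cup\dots\cup U_n$ containing all rotations.

Fix $p$. For a $p$-weight $\chi$, let $Z_\chi\subset L\otimes\Q$ be the subspace on which all other $p$-weights vanish. The union of the $Z_\chi$ contains all rotations, and hence contains every $U_i$. As $\Q$ is infinite, $U_i$ lies in a single $Z_\chi$. So $c_p$ is constant on the rotations in $U_i$. This holds for all $p$, so these rotations have the same neighbors. Thus $\Gamma_\sigma$ has at most $n$ vertices.
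\end{proof}

The weights at different primes need not be related, so Proposition \ref{unitary} no longer applies. We work instead with one simple factor at a time. There is a finite central covering
$$
G\longrightarrow G_0\times G_1\times\dots\times G_q ,
$$
where $G_0$ is a torus and the other factors are simple and of adjoint type. Accordingly $W=\prod_aW_a$, with $W_0$ trivial, and an element $\gamma\in L$ is determined by its components $\gamma^a$ in the lattices $L_a$ of the $G_a$. For $a\geq1$, the lattice $L_a$ consists of all vectors of $L_a\otimes\Q$ on which the roots are integral.

Let $O$ be a $W$-orbit of free $p$-weights, for some prime $p$. We say that $W_a$ {\it moves} $O$ if it permutes $O$ non-trivially.

\begin{lem}\label{moves}
Suppose that $W_a$ moves $O$, and let $\gamma,\gamma'$ be rotations.

{\rm (i)} Every root of $G_a$ is a $\Q_p$-linear combination of at most two elements of $O$.

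{\rm (ii)} We have $\gamma^a\ne0$ if and only if $c_p(\gamma)\in O$.

{\rm (iii)} If $c_p(\gamma)=c_p(\gamma')\in O$, then $\gamma^a$ and $\gamma'^a$ are proportional.
\end{lem}

\begin{proof}
Some reflection $t\in W_a$ moves some $\chi\in O$, and its root is proportional to $\chi-\chi t$. The $W_a$-translates of this root span all roots of $G_a$ rationally. So every root $\beta$ of $G_a$ lies in the span of $O$. The reflection $t_\beta$ negates $\beta$, so $\chi'-\chi't_\beta\ne0$ for some $\chi'\in O$. This form is proportional to $\beta$, which proves (i).

If $c_p(\gamma)\notin O$, then by (i) all roots of $G_a$ vanish on $\gamma$, so $\gamma^a=0$. If $\gamma^a=0$, then $W_a$ fixes $\gamma$ and hence $c_p(\gamma)$. But $W_a$ is normal in $W$ and moves $O$, so it fixes no element of $O$. This proves (ii).

In (iii), there is $u\in\Q_p$ such that all elements of $O$ vanish on $\gamma'-u\gamma$. By (i) we get $\gamma'^a=u\gamma^a$.
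\end{proof}

\begin{lem}\label{large}
Suppose that $W_a$ moves an orbit $O$ of size $s\ge3$, and that some rotation has a non-zero component in $L_a$. Then there is a homomorphism $U(s)\to G_a$ taking $e_1,\dots,e_s$ to elements $\varepsilon_1,\dots,\varepsilon_s\in L_a$ which are $W_a$-conjugate and pairwise linearly independent. For every rotation $\gamma$, the component $\gamma^a$ is $W_a$-conjugate to an integer multiple of $\varepsilon_1$.
\end{lem}

\begin{proof}
Write $O=\{\chi_1,\dots,\chi_s\}$ and apply Lemma \ref{transpositions} to $L\otimes\Z_p$. The reflections $t_{ij}$ generate a symmetric group $\Sigma_s$. They are conjugate, so they lie in a single factor of $W$. The other factors commute with $\Sigma_s$, whose center is trivial, so they do not move $O$. Hence $\Sigma_s\subset W_a$. The roots of the $t_{ij}$ are $\beta_{ij}=u(\chi_i-\chi_j)$, for a fixed $u\in\Q_p^\times$.

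By Lemma \ref{moves}(ii) and transitivity there is a rotation $\delta$ with $c_p(\delta)=\chi_1$. It is fixed by the $t_{jk}$ with $j,k\ne1$. Put $\varepsilon_1=\delta^a/\beta_{12}(\delta)$ and $\varepsilon_j=t_{1j}\varepsilon_1$. Then $\Sigma_s$ permutes the $\varepsilon_j$ in the standard way. Moreover
$$
\beta_{ij}(\varepsilon_i)=1,\qquad\beta_{ij}(\varepsilon_j)=-1,\qquad\beta_{ij}(\varepsilon_k)=0\ \text{ for }k\ne i,j .
$$
So $\varepsilon_i-\varepsilon_j$ is the coroot of $\beta_{ij}$. Since $s\ge3$, the $\varepsilon_j$ are pairwise linearly independent.

By Lemma \ref{moves}(i), and again because $s\geq3$, each root $\beta$ of $G_a$ vanishes on some $\varepsilon_k$. Then $\beta(\varepsilon_j)=\beta(\varepsilon_j-\varepsilon_k)$ is an integer. Hence $\varepsilon_j\in L_a$.

A rotation with non-zero component in $L_a$ is $\Sigma_s$-conjugate to a rotation $\gamma$ with $c_p(\gamma)=\chi_1$. For such $\gamma$, Lemma \ref{moves}(iii) gives $\gamma^a=\beta_{12}(\gamma)\varepsilon_1$. This proves the last assertion.

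By Lemma \ref{transpositions}(ii), the centralizer in $G_a$ of the subtorus with lattice $L_a^{\Sigma_s}$ has Weyl group $\Sigma_s$. So its roots are exactly the $\beta_{ij}$. Its commutator subgroup is thus the image of a homomorphism $SU(s)\to G_a$ with $e_i-e_j\mapsto\varepsilon_i-\varepsilon_j$. By the displayed formulas, the circle $\varepsilon_1$ acts on the root spaces as the circle $e_1$ does. Hence the homomorphism extends to $SU(s)\rtimes S^1=U(s)$, with $e_1\mapsto\varepsilon_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
If $f^*\sigma\sim\lambda$, color $i$ by the $W$-orbit of the class of a rotation giving $f$ on $BT^{\{i\}}$. By Theorem \ref{facts} and Lemma \ref{rotations} this is a $(\Gamma_\sigma,W)$-coloring.

Conversely, let $g$ be such a coloring, and choose rotations $\gamma_i$ representing the $g(i)$. For each face $\alpha$, the orbits $W\gamma_i$, $i\in\alpha$, have pairwise orthogonal representatives. For each edge $\{i,k\}$ of $K$ we fix one orthogonal pair in $W\gamma_i\times W\gamma_k$.

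Put $I_a=\{i:\gamma_i^a\ne0\}$. If $W_a$ moves an orbit $O$, then by Lemma \ref{moves}(ii) each face meets $I_a$ in at most $|O|$ vertices. For each $a$ we now construct a map $f_a\colon DJ(K)\to BG_a$ which on $BT^{\{i\}}$ is given by $\gamma_i^a$.

{\it Case A: each face meets $I_a$ in at most two vertices.}
The full subcomplex $K_a$ on $I_a$ is a graph. So $c(K_a)$ is obtained from $\bigvee_{i\in I_a}BT^{\{i\}}$ by attaching, for each edge, a copy of $BT^{\{i,k\}}$ along $BT^{\{i\}}\vee BT^{\{k\}}$. On the wedge we use the $\gamma_i^a$. On $BT^{\{i,k\}}$ we use the components in $L_a$ of the fixed orthogonal pair. As $BG_a$ is simply connected, the two maps are homotopic on $BT^{\{i\}}\vee BT^{\{k\}}$. By homotopy extension they combine to a map on $c(K_a)$. Let $f_a$ be its composition with the projection $c(K)\to c(K_a)$.

{\it Case B: Case A does not hold, and $W_a$ moves some orbit $O$, at some prime.}
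Then $s=|O|\ge3$. By Lemma \ref{large}, each $\gamma_i^a$ with $i\in I_a$ is conjugate to $n_i\varepsilon_1$ for some integer $n_i\neq0$. Let $f_a$ be the map of Corollary \ref{umap} for $I_a$ and these integers, followed by $BU(s)\to BG_a$. On each face, $f_a$ is given by a tuple whose entries with index in $I_a$ are pairwise linearly independent.

{\it Case C: all other $a$.}
Let $f_a$ be the restriction of the map $BT^m\to BG_a$ given by $(\gamma_i^a)_{i\in[m]}$.

The obstruction to lifting $(f_a)_a$ to $BG$ lies in $H^2(DJ(K);F)$, where $F$ is the kernel of the covering. This group is $\prod_iH^2(BT^{\{i\}};F)$, and over $BT^{\{i\}}$ a lift is given by $\gamma_i$. So there is a lift $f\colon DJ(K)\to BG$.

Let $f$ be given on a face $\alpha$ by $(\delta_i)_{i\in\alpha}$. By Theorem \ref{facts}(i), and since $W=\prod_aW_a$, we may assume that for every $a$ the tuple $(\delta_i^a)_{i\in\alpha}$ is the one specified in the construction of $f_a$. Then $\delta_i^a\in W_a\gamma_i^a$ for all $a$. So $\delta_i\in W\gamma_i$, and $\delta_i$ is a rotation. By Lemma \ref{rotations} it remains to show that the $\delta_i$ are pairwise orthogonal.

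Suppose that $c_p(\delta_i)=c_p(\delta_k)$ for some $p$ and some $i\ne k$ in $\alpha$. Let $O$ be the orbit of this weight, and let $(\gamma,\gamma')$ be the orthogonal pair fixed for the edge $\{i,k\}$.

Consider a factor $W_a$ which moves $O$. By Lemma \ref{moves} we have $i,k\in I_a$, and $\delta_i^a$ and $\delta_k^a$ are proportional. This excludes Case B. So $a$ belongs to Case A, and $(\delta_i^a,\delta_k^a)=(\gamma^a,\gamma'^a)$.

Consequently $\gamma=w\delta_i$ and $\gamma'=w'\delta_k$, with $w$ and $w'$ in the product of those factors which do not move $O$. It follows that
$$
c_p(\gamma)=c_p(\delta_i)=c_p(\delta_k)=c_p(\gamma').
$$
This contradicts the orthogonality of $\gamma$ and $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Let $x_1,\dots,x_r$ be the coordinate characters of $T^r$. Choose distinct odd primes $p_{ab}$, one for each pair $\{a,b\}$ of distinct non-adjacent vertices of $H$. For $p=p_{ab}$, let $E_p$ be the complex representation with weights $0$, $x_a+x_b$, and $x_c$ for $c\neq a,b$. For all other primes let $E_p$ be the standard representation.

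Let $B$ be the classifying space of the monoid of pointed self maps of $S^{2r+1}$ of degree one. It is simply connected, and $\pi_iB=\pi_{2r+i}S^{2r+1}$ is finite for $i\ge2$. So $B$ is the product of its $p$-completions. Define $\sigma\colon BT^r\to B$ by taking as its $p$-component that of the fiberwise one point compactification of $E_p\oplus\R$. Then $\sigma\sim_pE_p$ for all $p$.

The $2$-weights force a rotation to be a multiple of some $e_a$, and the multiple must be a unit at every prime. So the rotations are the elements $\pm e_a$. By construction, $\pm e_a$ and $\pm e_b$ are orthogonal if and only if $\{a,b\}$ is an edge of $H$. Since $W$ is trivial, the claim follows.
\end{proof}

\begin{exa}\label{pentagon}
Let $H$ be the pentagon. Suppose that the complexes whose $1$-skeleton maps to $H$ were exactly the $\s$-colorable ones, for some $\s$. Testing on simplices gives $\sum_js_j=2$. Omitting zeros, this leaves $\s=(2)$ and $\s=(1,1)$. The boundary of a triangle rules out the first, and the pentagon itself rules out the second. So $\s$-colorings do not suffice in Theorem \ref{thm3}, even for tori.
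\end{exa}

\end{document}
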